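# A short proof that bounded fill radius implies virtual freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramachandran and Wolfson proved that a closed Riemannian manifold whose universal cover has bounded fill radius has virtually free fundamental group. We give a short, self-contained proof. We uncross the cuts made by a single metric ball, and a counting argument shows that the group acts on the resulting tree with finite stabilizers. The proof uses no ends, accessibility, tree decompositions or graphs of groups.

## 1. Introduction

Manifolds are connected and have no boundary. We write $B(x,t)$ for a closed ball and $N_r(\gamma)$ for the closed $r$-neighbourhood of a curve $\gamma$. A simply connected Riemannian manifold has *bounded fill radius* if there is an $r>0$ such that every smooth simple closed curve $\gamma$ bounds a disc, that is, is null-homotopic, in $N_r(\gamma)$. We need only the weaker homological condition.

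**Theorem.** *Let $X$ be a complete Riemannian manifold and let $r>0$. Suppose that every smooth simple closed curve $\gamma\subset X$ is null-homologous in $N_r(\gamma)$. Let a group $G$ act on $X$ isometrically, properly discontinuously and cocompactly. Then $G$ has a finitely generated free subgroup of finite index. If $G$ is torsion-free, then $G$ is free.*

Taking $X=\widetilde M$ and $G=\pi_1(M)$ gives the main theorem of Ramachandran and Wolfson [RW, Theorem 1.2].

**Corollary.** *If the Riemannian universal cover of a closed Riemannian manifold $M$ has bounded fill radius, then $\pi_1(M)$ is virtually free.*

The Theorem also contains their torsion-free statement [RW, Theorem 2.6] and, for isometric actions, their homological statement [RW, Theorem 3.1].

### Previous proofs

The proof in [RW] first shows that no finitely generated subgroup of $G$ has exactly one end. It then invokes the theory of splittings over finite groups [St], Dunwoody's accessibility theorem [D2], and the virtual freeness of finite graphs of finite groups [KPS, Se]. The later extension in [BGS] and the argument through quasi-trees in [ABP] also rest on accessibility.

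Dunwoody's accessibility theorem can be avoided by passing to a tree-like Cayley graph. Antolín [An] treats such graphs using an earlier theorem of Dunwoody [D1]. Möller [Mö] and Krön [K1] give criteria for a graph to be quasi-isometric to its structure tree; the general existence theorem for structure trees is in [DD].

The simplest complete route I know, counting the proofs of the results it quotes, goes through the theorem of Diekert and Weiß [DW], who build on [K2]. They construct a tree action directly from a Cayley graph of finite treewidth and then apply Bass–Serre theory.

### What is new

The contribution is the proof. Its main simplification is Lemma 4. We keep only the translates of the finitely many irreducible cuts needed to express the complementary components of *one* ball. We then count the translates that separate the endpoints of a geodesic. This gives finitely many orbits by construction and finite stabilizers by one inequality, so the vertex groups never have to be analysed.

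| Task | Route through [DW] | This paper |
|---|---|---|
| Use the geometry | Find separating balls, then build a tree decomposition of finite width | Find separating balls by one winding number |
| Find nested cuts | For each bi-infinite path, minimize boundary size and then the number of crossing cuts; prove that suitable corners are again connected minimal cuts | One weight, one identity and one minimal counterexample |
| Prove stabilizers finite | Construct blocks, prove that they have at most one end, and exclude one end | Inequality (4) |
| Find the free subgroup | Quote Bass–Serre theory and [KPS] | Construct a finite covering of the tree |

The other ingredients are known ideas, all proved here in the form needed.

- Lemma 1 is a form of Manning's bottleneck property [Ma]. Deriving such a property from a fill radius bound goes back to [GL], and a similar loop appears in [RW].
- Lemmas 2 and 3 streamline the nested generation argument of Bergman [Be] and of Bowditch and Dunwoody [Bo]; see also Dicks [Di]. The idea of a lexicographic weight is Bergman's. The pigeonhole step is adapted from [TW].
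- Lemma 5 uses Dunwoody's tree [D1], described by orientations as in [Ro].
- Section 6 puts the permutation argument of [Se, II.2.6] in the language of coverings.

Beyond basic Riemannian geometry and winding numbers, we use only elementary covering space theory, including the fact that a graph has free fundamental group.

## 2. Balls separate geodesics

**Lemma 1.** *Let $\sigma$ be a minimizing geodesic from $x$ to $y$, and let $m\in\sigma$ be at distance greater than $5r$ from both. Then $x$ and $y$ lie in different components of $X\setminus B(m,5r)$.*

*Proof.* Parametrize $\sigma$ by arclength with $\sigma(0)=m$. If the lemma fails, join $x$ to $y$ by an embedded piecewise geodesic arc in the open set $X\setminus B(m,5r)$. Some subarc meets $\sigma$ only in its two endpoints, one on each side of $m$. Close this subarc up along $\sigma$ and round the corners, all of which lie outside the ball. We obtain a smooth simple closed curve $\gamma$ that meets the ball exactly in $\sigma([-5r,5r])$.

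Define $f\colon X\to\mathbb R^2$ by
$$f(z)=\bigl(d(x,z)-d(x,m),\ d(m,z)\bigr).$$
Then $f(\sigma(t))=(t,|t|)$, and the part of $\gamma$ outside the ball maps into the half-plane $\mathbb R\times[5r,\infty)$. So $f\circ\gamma$ winds once around $p=(0,3r)$, and it stays at distance at least $3r/2$ from $p$ in the maximum norm.

Since $f$ is $1$-Lipschitz for that norm, it maps $N_r(\gamma)$ into $\mathbb R^2\setminus\{p\}$. Hence $\gamma$ is not null-homologous in $N_r(\gamma)$, a contradiction. ∎

## 3. Irreducible cuts

Fix $o\in X$ and $D>0$ such that every point of $X$ is within $D$ of the orbit $Go$. Let $\Gamma$ be the graph with vertex set $G$ in which distinct $g,h$ are adjacent when $d(go,ho)\le 3D$.

This graph is locally finite because the action is properly discontinuous and closed balls are compact. It is connected: divide a geodesic into steps of length at most $D$ and choose an orbit point within $D$ of each division point. Left multiplication by $G$ acts freely on the vertices, with finitely many orbits of edges.

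For $A\subseteq G$, put $A^*=G\setminus A$, and let $\delta A$ be the set of edges between $A$ and $A^*$. Call $A$ a *cut* if $0<|\delta A|<\infty$. Since $\Gamma$ is connected, $\delta A$ determines the pair $\{A,A^*\}$.

The *weight* of a cut is the sequence $w(A)=(w_1(A),w_2(A),\dots)$, where
$$w_n(A)=\#\{(a,b)\in A\times A^*:\ d_\Gamma(a,b)=n\}.$$
Each term is finite, because such a pair lies within distance $n$ of $\delta A$. We have $w_1(A)=|\delta A|$ and $w(gA)=w(A^*)=w(A)$. Order weights lexicographically. This total order is compatible with addition.

A cut $A$ is *reducible* if $A$ or $A^*$ is a disjoint union of two cuts, each strictly lighter than $A$. Otherwise it is *irreducible*. Translates and complements of irreducible cuts are irreducible.

**Lemma 2.** *Any two irreducible cuts $A,B$ are nested: one of the four corners $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ is empty.*

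*Proof.* Otherwise all four corners are cuts. After taking complements, we may assume that $A\cap B$ is a lightest corner. Irreducibility of $A$ and of $B$ then gives
$$w(A\cap B^*)\ge w(A),\qquad w(A^*\cap B)\ge w(B). \tag{1}$$
On the other hand, sorting pairs of vertices by their corners gives
$$w(A)+w(B)=w(A\cap B^*)+w(A^*\cap B)+2c, \tag{2}$$
where $c_n$ counts the pairs in $(A\cap B)\times(A^*\cap B^*)$ at distance $n$. These two corners are nonempty, so $c>0$. Thus (2) contradicts (1). ∎

**Lemma 3.** *Every cut is a Boolean combination of finitely many irreducible cuts.*

*Proof.* Call a cut *bad* if it is not such a combination, and suppose that bad cuts exist. A bad cut is reducible, and one of the two lighter parts is bad. So it suffices, for a contradiction, to find a lightest bad cut.

Let $k$ be the least value of $|\delta A|$ among bad cuts, and let $\mathcal B$ be the set of bad cuts attaining it. We claim that each edge $e$ lies in $\delta A$ for only finitely many $A\in\mathcal B$.

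If not, choose a largest set of edges $S\ni e$ that is contained in $\delta A$ for infinitely many $A\in\mathcal B$. Then $|S|<k$, since $\delta A$ determines $\{A,A^*\}$. A path in $\Gamma-S$ joining the endpoints of $e$ would meet each of these sets $\delta A$, so one of its edges could be added to $S$. Hence $\Gamma-S$ is disconnected, and the vertex set $B$ of any component is a cut with $\delta B\subseteq S$.

Take $A\in\mathcal B$ with $S\subseteq\delta A$. The symmetric difference $A\triangle B$ has boundary $\delta A\setminus\delta B$. Thus $B$ and $A\triangle B$ are cuts with fewer than $k$ boundary edges, and neither is bad. Then $A=B\triangle(A\triangle B)$ is not bad either. This contradiction proves the claim.

There are finitely many orbits of edges, so $\mathcal B$ has finitely many orbits and hence finitely many weights. Its lightest member is a lightest bad cut. ∎

## 4. One ball gives enough cuts

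Put $K=B(o,5r+D)$. For each component $U$ of $X\setminus K$ that meets $Go$, let
$$A_U=\{g\in G: go\in U\}.$$
This set is nonempty and does not contain $1$. If $\{g,h\}\in\delta A_U$, then a minimizing geodesic from $go$ to $ho$ meets $K$, so $go,ho\in B(o,5r+4D)$. All the sets $\delta A_U$ therefore lie in one finite set of edges. Hence the $A_U$ are cuts, and there are only finitely many of them.

By Lemma 3, there is a finite set $\mathcal F$ of irreducible cuts, closed under complements, such that every $A_U$ is a Boolean combination of members of $\mathcal F$. If a Boolean combination separates two vertices, then so does one of its constituents. Translating, we obtain for all $a,b,g\in G$:
$$\begin{gathered}\text{if $ao$ and $bo$ lie in different components of $X\setminus gK$,}\\ \text{then $a\in gF$ and $b\notin gF$ for some $F\in\mathcal F$.}\end{gathered} \tag{3}$$

Define
$$\mathcal E=\{gF: g\in G,\ F\in\mathcal F\},\qquad v_h=\{E\in\mathcal E: h\in E\}\quad(h\in G).$$

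**Lemma 4.** *The number $|v_1\setminus v_h|$ is finite for each $h\in G$, and it tends to infinity as $d(o,ho)\to\infty$.*

*Proof.* Put $L=2\sum_{F\in\mathcal F}|\delta F|$. At most two elements of $G$ carry one given edge to another. So each edge lies in $\delta(gF)$ for at most $L$ pairs $(g,F)\in G\times\mathcal F$. In particular, each member of $\mathcal E$ equals $gF$ for at most $L$ pairs.

The boundary of every member of $v_1\setminus v_h$ meets a fixed path from $1$ to $h$ in $\Gamma$. This proves finiteness.

Now fix $n$. If $d(o,ho)$ is large enough, a minimizing geodesic from $o$ to $ho$ contains points $m_1,\dots,m_n$ that are more than $2D$ apart and more than $5r+2D$ from both endpoints. Choose $g_i\in G$ with $d(g_io,m_i)\le D$. The $g_i$ are distinct, and
$$B(m_i,5r)\subseteq g_iK\subseteq B(m_i,5r+2D).$$
By Lemma 1, the points $o$ and $ho$ lie in different components of $X\setminus g_iK$. By (3), there is an $F_i\in\mathcal F$ with $g_iF_i\in v_1\setminus v_h$. The $n$ pairs $(g_i,F_i)$ are distinct, so
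$$n\le L\,|v_1\setminus v_h|. \tag{4}$$
This proves the lemma. ∎

## 5. The tree

**Lemma 5.** *The group $G$ acts on a tree $T$ with finite vertex stabilizers and finitely many orbits of vertices and edges.*

*Proof.* A vertex of $T$ is a set $u\subseteq\mathcal E$ such that

- $u$ contains exactly one member of each pair $\{A,A^*\}\subseteq\mathcal E$;
- any two members of $u$ intersect;
- $u$ differs from $v_1$ on only finitely many pairs.

Join two vertices when they differ on exactly one pair, and say that this edge *flips* the pair. By Lemma 4, every $v_h$ is a vertex. Since $hv_1=v_h$, the group $G$ acts on $T$.

*The graph is connected.* Given vertices $u\ne v$, choose $A$ minimal under inclusion in the finite set $u\setminus v$. Then $A^*$ meets every $B\in u\setminus\{A\}$. If $B\in v$, this holds because $A^*\in v$. If $B\notin v$, it holds because $B\not\subseteq A$ by minimality. So replacing $A$ by $A^*$ in $u$ gives a vertex that differs from $v$ on one pair fewer. By induction, $T$ is connected and $d_T(u,v)=|u\setminus v|$.

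*Each pair is flipped by at most one edge.* Suppose that an edge flips $\{A,A^*\}$. Any $B$ common to its two endpoints meets both $A$ and $A^*$. By Lemma 2, $B^*$ does not meet both. So the pair $\{A,A^*\}$ determines the choice from every other pair, and hence determines the edge.

A cycle would have to flip each pair an even number of times, so $T$ is a tree. Since $\mathcal E$ has finitely many orbits, so do the edges of $T$, and therefore so do its vertices.

*Stabilizers are finite.* If $h$ fixes a vertex $u$, then
$$|v_1\setminus v_h|=d_T(v_1,hv_1)\le 2\,d_T(v_1,u).$$
By Lemma 4 this bounds $d(o,ho)$, so there are only finitely many such $h$. ∎

## 6. Proof of the Theorem

Subdivide each edge of $T$ at its midpoint. The conclusions of Lemma 5 still hold, and now the stabilizer $G_e$ of an edge $e$ fixes both endpoints. Let $N$ be the least common multiple of the orders of the vertex stabilizers. We construct an $N$-sheeted covering $\widehat T\to T$ on which $G$ acts freely.

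For one vertex $v$ in each orbit, take $N/|G_v|$ copies of $G$, and map each copy onto $Gv$ by $g\mapsto gv$. Together these copies form the vertex set of $\widehat T$. The group $G$ acts freely on this set, and exactly $N$ points lie over each vertex of $T$.

For one edge $e$ in each orbit, the fibres over its two endpoints are free $G_e$-sets of the same size $N$. Choose a $G_e$-equivariant bijection between them, join corresponding points by edges, and translate these edges by $G$. By equivariance, exactly one perfect matching lies over each edge of $T$. Thus $\widehat T\to T$ is a $G$-equivariant $N$-sheeted covering. No edge of $\widehat T$ is inverted, since no edge of $T$ is. So $G$ acts freely on $\widehat T$.

Since $T$ is a tree, $\widehat T$ consists of $N$ disjoint copies of $T$. The stabilizer $H$ of one copy has index at most $N$ in $G$, and it acts freely on that copy with finite quotient. Hence $H$ is the fundamental group of a finite graph, and is free of finite rank.

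If $G$ is torsion-free, then $N=1$ and $H=G$. ∎

## References

[ABP] H. Alpert, A. Banerjee and P. Papasoglu, *1-Uryson width and covers*, arXiv:2505.21126.

[An] Y. Antolín, *On Cayley graphs of virtually free groups*, Groups Complex. Cryptol. 3 (2011), 301–327.

[BGS] F. Balacheff, T. Gil Moreno de Mora Sardà and S. Sabourau, *Complete 3-manifolds of positive scalar curvature with quadratic decay*, arXiv:2407.07198.

[Be] G. M. Bergman, *On groups acting on locally finite graphs*, Ann. of Math. 88 (1968), 335–340.

[Bo] B. H. Bowditch, *Groups acting on Cantor sets and the end structure of graphs*, Pacific J. Math. 207 (2002), 31–60.

[Di] W. Dicks, *An improved proof of the Almost Stability Theorem*, arXiv:1811.00913.

[DD] W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.

[DW] V. Diekert and A. Weiß, *Context-free groups and their structure trees*, Internat. J. Algebra Comput. 23 (2013), 611–642.

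[D1] M. J. Dunwoody, *Accessibility and groups of cohomological dimension one*, Proc. London Math. Soc. 38 (1979), 193–215.

[D2] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

[GL] M. Gromov and H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983), 83–196.

[KPS] A. Karrass, A. Pietrowski and D. Solitar, *Finite and infinite cyclic extensions of free groups*, J. Austral. Math. Soc. 16 (1973), 458–466.

[K1] B. Krön, *Quasi-isometries between non-locally-finite graphs and structure trees*, arXiv:math/0010043.

[K2] B. Krön, *Cutting up graphs revisited – a short proof of Stallings' structure theorem*, arXiv:1003.1096.

[Ma] J. F. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005), 1147–1185.

[Mö] R. G. Möller, *Ends of graphs. II*, Math. Proc. Cambridge Philos. Soc. 111 (1992), 455–460.

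[RW] M. Ramachandran and J. Wolfson, *Fill radius and the fundamental group*, J. Topol. Anal. 2 (2010), 99–107; arXiv:0906.4497.

[Ro] M. Roller, *Poc sets, median algebras and group actions* (1998), arXiv:1607.07747.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[St] J. Stallings, *Group Theory and Three-Dimensional Manifolds*, Yale University Press, 1971.

[TW] C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993), 248–268.
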